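\documentclass[final,3p,times]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\begin{frontmatter}

\title{Exact threshold for the control of coupled discrete systems by an external network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a lattice or network of maps can be controlled by an external network attached to it node by node, with constants that do not depend on its size. Let $D$ be the coupling strength and $\kappa$ the growth rate of the number of shortest paths, which equals $d$ on $d$-dimensional lattices. A steady state can be controlled exponentially if and only if $\kappa D\varrho<1$, where $\varrho$ is the spectral radius of the derivative of the coupling function. The necessity holds for all external dynamics, linear or nonlinear. For scalar maps on lattices and regular graphs, one damped variable per site reaches this limit when its parameters are modulated periodically. With constant parameters, as in the scheme of Shekatkar and Ambika, no steady state with multiplier of modulus three or more can be stabilized. We also construct an external network that uses no model of the system. It drives every network of bounded Lipschitz maps, from every initial state, to any prescribed steady or periodic pattern, provided $\kappa DL<1$, where $L$ is the Lipschitz constant of the coupling function. Its error under noise is bounded independently of the size, and no external network can guarantee this for $\kappa DL\ge1$.
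\end{abstract}

\begin{keyword}
Control of dynamics \sep amplitude death \sep coupled map lattice \sep model-free control \sep networks
\end{keyword}
\end{frontmatter}

\section{Introduction}

Feedback can replace chaotic motion by a steady or periodic state \cite{OGY}, and much effort has gone into doing so in systems with many interacting parts. Such systems raise two further demands. The controller at each place should work with information from nearby, and its performance should not deteriorate as the system grows.

Coupled map lattices \cite{Kaneko} are a standard setting for this problem. They have been controlled by pinning \cite{Hu,Grigoriev} and by decentralized delayed feedback \cite{Konishi}. With sparse pinning, the tolerable noise falls rapidly as the lattice grows \cite{Grigoriev,Egolf}. Another route to a steady state, or amplitude death, is coupling to a damped environment \cite{Resmi,Sharma}; see \cite{Zou} for a review. Shekatkar and Ambika \cite{SA} brought this route to maps by attaching a whole lattice of damped maps to the system. They derived linear stability conditions for the resulting homogeneous state and observed in simulations that the scheme works with little knowledge of the system. Their analysis is local and concerns one type of external unit. It does not say how far control by an external lattice can go, or whether model-free control can be guaranteed.

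Related questions have been studied in control theory. Design problems are convex when the controller communicates at least as fast as the system propagates disturbances \cite{Bamieh}. Localized controllers can be synthesized when suitable feasibility conditions hold \cite{SLS}, and size-independent guarantees are available for linear networks that are assumed uniformly stabilizable \cite{Zhou}. For unknown Lipschitz maps, Xie and Guo \cite{Xie} found the exact limit of feedback at a single site. Li and Shi \cite{Li} extended it to networks with global information, and gave a sufficient condition for local information. Their maps may be unbounded, their goal is boundedness, and their nodes read the present states of neighbours, so their problem differs from the one treated here.

In this paper we find the exact limit of control by an external network, and we reach it. Theorem~\ref{thm:mod} removes the restriction on the multiplier in the scheme of \cite{SA} while keeping one damped variable per site. Theorem~\ref{thm:limit} gives the threshold and the optimal decay rate over all external dynamics, on any family of graphs of bounded degree. Theorem~\ref{thm:free} gives control that is global and model-free, for arbitrary periodic targets, again with an exact threshold. We begin with a single unit, pass to lattices, and end with general networks.

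Several of the tools are known. The use of conformal maps to bound fixed-gain control is due to Khargonekar and Tannenbaum \cite{KT}. The benefit of periodic gains is known from \cite{KPT,Insperger}, and Chebyshev polynomials are classical in iterative methods \cite{Golub}. Growth along a moving front is measured by the comoving Lyapunov exponent \cite{Deissler}, and the amplitude at the front of a ring enters the pinning estimate of \cite{Grigoriev}. Our model-free scheme combines nearest-neighbour prediction \cite{Xie,Li} with iterative learning control \cite{Arimoto}.

\section{Control scheme for coupled map lattices}

Consider a finite or countable graph $G$ with degrees at most $\Delta$ and adjacency matrix $B$. The state $x_i\in\mathbb R^m$ at site $i$ evolves as
\begin{equation}\label{sys}
x_i(n+1)=F_i(x(n))+u_i(n)+w_i(n),\qquad
F_i(x)=f(x_i)+D\sum_{j\sim i}\,[h(x_j)-h(x_i)].
\end{equation}
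Here $D>0$, $u$ is the control and $w$ is noise. We write $\|x\|=\sup_i|x_i|$ and use the same symbol for the induced operator norm. Initial states are bounded. In \cite{SA} the coupling function is $h=\zeta f$ for a matrix $\zeta$, and
\begin{equation}\label{SA}
u_i(n)=\varepsilon_1\xi z_i(n),\qquad
z_i(n+1)=kz_i(n)+kD_e\sum_{j\sim i}[z_j(n)-z_i(n)]+\varepsilon_2\xi^{\top}x_i(n),\qquad |k|<1 .
\end{equation}
By an \emph{external network} we mean any system of the form
\begin{equation}\label{ext}
z_i(n+1)=\Phi_{i,n}\big(x_i(n),(z_j(n))_{\dist(i,j)\le1}\big),\qquad
u_i(n)=\Psi_{i,n}\big(z_i(n),x_i(n)\big),
\end{equation}
with $z(0)$ independent of $x(0)$. The state spaces and the functions are arbitrary. This class contains \eqref{SA}, on-site pinning and on-site delayed feedback. Our impossibility theorems hold for the whole class. In all our constructions $u_i(n)$ depends on $z_i(n)$ alone, so they have the same one-step latency as \eqref{SA}.

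Let $\mathcal G$ be a family of graphs with degrees at most $\Delta$. The homogeneous state $c$ is \emph{controlled at rate} $\rho\in(0,1)$ on $\mathcal G$ if there are $C,r>0$, and an external network for each $G\in\mathcal G$, such that for $w=0$
\begin{equation}\label{rate}
\|x(0)-c\|\le r\quad\Longrightarrow\quad \|x(n)-c\|\le C\rho^n\|x(0)-c\|\quad\text{for all }n .
\end{equation}
Below, $C$ denotes constants that do not depend on $G$. In the rest of this section $m=1$.

\subsection{Analysis of control in a single unit}

Take a homogeneous steady state of \eqref{sys} and \eqref{SA}, and let $\mu$ be the value of $f'$ there. On every graph, homogeneous perturbations evolve as in a single unit, with Jacobian
\[
\begin{pmatrix}\mu&\varepsilon_1\\ \varepsilon_2&k\end{pmatrix}.
\]
If $|\mu|\ge3$, the trace has modulus greater than $2$ and the state is unstable. So the scheme \eqref{SA} requires $|\mu|<3$, whatever its parameters.

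Our running example is the second iterate of the tent map,
\begin{equation}\label{zig}
f(x)=h(x)=2\dist(2x,\mathbb Z).
\end{equation}
Its slope is $\pm4$ wherever it is defined, so \eqref{SA} stabilizes no homogeneous state at which $f$ is differentiable. It has the fixed point $c=2/5$, with $\mu=-4$.

\subsection{Analysis of fixed-gain control in a 1-d lattice}

Let $f(c)=c$, let $f,h$ be $C^1$ near $c$, and let $h'(c)\ne0$. On a $\Delta$-regular graph the Jacobian of $F$ at $c$ is
\begin{equation}\label{jac}
A=\alpha I+\beta B,\qquad \alpha=f'(c)-\Delta Dh'(c),\qquad \beta=Dh'(c).
\end{equation}
One may try to improve \eqref{SA} by giving each unit more variables. Identical uncoupled linear units with constant coefficients, started at rest, produce
\begin{equation}\label{lti}
u_i(n)=\sum_{s=0}^{n-1}H_s\,[x_i(n-1-s)-c],
\end{equation}
where $H(t)=\sum_sH_st^s$ is a rational function.

\begin{proposition}\label{prop}
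If \eqref{lti} controls $c$ at some rate on the family of all rings, then $\beta^2+|\alpha\beta|\le1$.
\end{proposition}

\begin{proof}
The eigenvalues of $A$ on rings are dense in $J=[\alpha-2|\beta|,\alpha+2|\beta|]$. In the linearized system, a mode with eigenvalue $\lambda$ and initial amplitude $1$ has amplitudes $X_n(\lambda)$ given by
\[
\sum_nX_n(\lambda)t^n=\frac1{t\,[V(t)-\lambda]},\qquad V(t)=\frac1t-tH(t).
\]
Letting the perturbation tend to zero in \eqref{rate} gives $|X_n(\lambda)|\le C\rho^n$. By continuity this holds for all $\lambda\in J$. Hence $V$ takes no value in $J$ on the unit disc.

The map $\psi\mapsto\alpha+|\beta|(\psi+1/\psi)$ sends the unit disc conformally onto the complement of $J$ in the Riemann sphere. So $V=\alpha+|\beta|(\psi+1/\psi)$ for a holomorphic self-map $\psi(t)$ of the disc with $\psi(0)=0$. Since $V(t)=1/t+O(t)$, we have $\psi(t)=|\beta|t+|\beta|\alpha t^2+O(t^3)$. The Schwarz--Pick inequality for $\psi(t)/t$ at $t=0$ gives $|\alpha\beta|\le1-\beta^2$.
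\end{proof}

For $h=f$ and $D\le1/2$ the condition reads $\mu^2D(1-D)\le1$. For the map \eqref{zig} it excludes all $D$ between $0.067$ and $1/2$.

\subsection{Control of lattices and regular graphs by modulated coupling}

We now return to one variable per site, set $D_e=0$, and let the parameters vary periodically in time:
\begin{equation}\label{mod}
u_i(n)=\varepsilon_1(n)z_i(n),\qquad z_i(n+1)=k(n)z_i(n)+\varepsilon_2(n)\,[x_i(n)-c_0],\qquad |k(n)|<1 .
\end{equation}
We treat two families together. For the periodic $d$-dimensional lattices of side $N\ge3$, put $\Delta=2d$ and $\kappa=d$. For the $\Delta$-regular graphs with $\Delta\ge3$, put $\kappa=\Delta-1$.

\begin{theorem}\label{thm:mod}
For either family, suppose that $\gamma=\kappa|\beta|<1$.
\begin{enumerate}
\item[(a)] For every $\rho\in(\gamma,1)$ there are periodic sequences $\varepsilon_1,\varepsilon_2,k$, the same for all sites and graphs, such that \eqref{mod} with $c_0=c$ controls $c$ at rate $\rho$.
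\item[(b)] If also $|1-\alpha|>\Delta|\beta|$, the sequences can be chosen so that \eqref{mod} controls $c$ at some rate $\rho<1$ for every $c_0$. The position of the fixed point is then not needed.
\end{enumerate}
In both cases $u=0$ in the controlled state.
\end{theorem}

\begin{proof}
Put $q=\kappa(\Delta-\kappa)$ and define $p_0=1$, $p_1=t$, $p_{n+1}=tp_n-qp_{n-1}$. Then
\begin{equation}\label{pn}
p_n(\omega+q/\omega)=\sum_{j=0}^n\omega^{\,n-j}(q/\omega)^j .
\end{equation}
We first show that $\|p_n(B)\|\le C(n+1)^\nu\kappa^n$ for a fixed $\nu$.

On a lattice, $q=d^2$ and the spectrum of $B$ lies in $[-2d,2d]$, which corresponds to $|\omega|=d$. So each row of the symmetric matrix $p_n(B)$ has Euclidean norm at most $(n+1)d^n$. A row has at most $(2n+1)^d$ nonzero entries, and the Cauchy--Schwarz inequality gives the bound.

On a regular graph, $q=\Delta-1$. Let $B_n$ count the non-backtracking walks of length $n$. Then $B_0=I$, $B_1=B$, $B_2=B^2-\Delta I$, and $B_{n+1}=BB_n-qB_{n-1}$ for $n\ge2$. Induction gives the known identity $p_n(B)=B_n+B_{n-2}+\cdots$ \cite{DSV}. The row sums of $B_n$ are at most $2\kappa^n$, and the bound follows.

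Now set $P_n(\lambda)=\beta^np_n((\lambda-\alpha)/\beta)$. Since $p_n$ has no term in $t^{n-1}$,
\begin{equation}\label{Pn}
P_n(\lambda)=\lambda^n-n\alpha\lambda^{n-1}+\cdots,\qquad \|P_n(A)\|\le C(n+1)^\nu\gamma^n .
\end{equation}
Fix $0<|k|<1$ and a period $T\ge3$. Take $k(0)=0$ and $k(n)=k$ for $0<n<T$. Values of $\varepsilon_1,\varepsilon_2$ in $0\le n<T$ that are not specified below are zero.

(a) The polynomial $R=P_T+T\alpha P_{T-1}$ has no term in $\lambda^{T-1}$, so
\[
R(\lambda)=\lambda^T+\sum_{n=1}^{T-1}R_n\lambda^{T-1-n}.
\]
Take $\varepsilon_2(0)=1$ and $\varepsilon_1(n)=R_nk^{1-n}$ for $1\le n<T$. Then $u(0)=0$ and $u(n)=R_n[x(0)-c]$ for $1\le n<T$. The map $S:x(0)\mapsto x(T)$ does not depend on $z(0)$, fixes $c$, and has derivative $R(A)$ at $c$. By \eqref{Pn}, $\|R(A)\|\le CT^{\nu+1}\gamma^T$, which is at most $\rho^T/2$ for large $T$.

Fix such a $T$. As the degrees are bounded, the remainder $S(x)-c-R(A)(x-c)$ is $o(\|x-c\|)$ uniformly in $G$. Hence $\|S(x)-c\|\le\rho^T\|x-c\|$ on a ball whose radius does not depend on $G$. At intermediate times the deviation is at most $C\|x(0)-c\|$. Iteration gives \eqref{rate}.

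(b) Write $|1-\alpha|/|\beta|=\omega+q/\omega$. Since $\kappa\ge\sqrt q$ and $\kappa+q/\kappa=\Delta$, we can take $\omega>\kappa$. By \eqref{pn} and the parity of $p_n$,
\[
(|\beta|\omega)^n\le|P_n(1)|\le(n+1)(|\beta|\omega)^n .
\]
Take $R=P_T+T\alpha P_{T-1}+\eta P_{T-2}$, with $\eta$ chosen so that $R(1)=1$. Then $|\eta|\le(|\beta|\omega)^{2-T}+CT^2$, and so
\[
\|R(A)\|\le CT^{\nu+2}\big[\gamma^T+(\kappa/\omega)^T\big].
\]
The polynomial $R(\lambda)-\lambda^T$ has degree at most $T-2$ and vanishes at $1$. Therefore
\[
R(\lambda)=\lambda^T+(\lambda-1)\sum_{n=2}^{T-1}R_n\lambda^{T-1-n}.
\]
Take $\varepsilon_2(0)=-1$, $\varepsilon_2(1)=k$, and $\varepsilon_1(n)=R_nk^{1-n}$ for $2\le n<T$. Then $u(0)=u(1)=0$ and $u(n)=R_n[x(1)-x(0)]$ for $2\le n<T$, whatever $c_0$ is. Again $S(c)=c$ and $S'(c)=R(A)$. We conclude as in (a), for any $\rho$ with $\max(\gamma,\kappa/\omega)<\rho<1$.
\end{proof}

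For $h=f$ the condition is $\kappa D|\mu|<1$, so arbitrarily large multipliers are allowed at weak coupling. The extra condition in (b) says that $1$ lies outside the interval with endpoints $\mu$ and $\mu(1-2\Delta D)$. This interval has length less than $4$, so the condition holds whenever $\mu\le-3$ or $\mu\ge5$.

On a ring, $p_n(B)$ is a sum of $n+1$ shifts. In (a) we thus have $\|R(A)\|\le(T+1)\gamma^T+T^2|\alpha|\gamma^{T-1}$. For the map \eqref{zig} with $D=0.1$, we get $\gamma=0.4$ and $|\alpha|=3.2$, and the period $T=7$ gives $\|R(A)\|<0.66$. Both \eqref{SA} and all units of the form \eqref{lti} fail on this example.

\section{Limit of control on networks}

We now allow any $m$ and any family $\mathcal G$. Let $g_n(o)$ be the number of geodesics of length $n$ from the site $o$, that is, paths along which the distance from $o$ rises by one at each step. Let $g_n$ be the maximum of $g_n(o)$ over all $o$ and all $G\in\mathcal G$. Since $g_{a+b}\le g_ag_b$, Fekete's lemma shows that $\kappa=\lim g_n^{1/n}$ exists and that
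\begin{equation}\label{fek}
\kappa^n\le g_n\le C\kappa'^{\,n}\qquad\text{for each }\kappa'>\kappa,
\end{equation}
with $C$ depending on $\kappa'$.

This agrees with our earlier use of $\kappa$. On lattices, a geodesic uses one direction along each axis, so $d^n\le g_n\le2^dd^n$. For $\Delta$-regular graphs, $g_n=\Delta(\Delta-1)^{n-1}$ for $n\ge1$ as soon as the family contains tree-like balls of every radius, as large random regular graphs do.

\subsection{Analysis of the front of a perturbation}

A perturbation travels one edge per step, and news of it in the external network cannot get ahead. Its front is therefore beyond the reach of control.

\begin{lemma}\label{lem:front}
Fix a site $o$, an integer $M$ and a time $n_0$. Let $x,\tilde x$ solve \eqref{sys} and \eqref{ext} with the same $z(n_0)$, and put $\delta_i(s)=\tilde x_i(n_0+s)-x_i(n_0+s)$. Suppose that $\delta_i(0)=0$ for $\dist(o,i)<M$. Suppose also, for $1\le s\le M$, that the noises at time $n_0+s-1$ agree for $\dist(o,i)<M-s$. Then, for $1\le s\le M$ and $\dist(o,i)=M-s$,
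\begin{equation}\label{front}
\delta_i(s)=D\sum_{\substack{j\sim i\\ \dist(o,j)=M-s+1}}[h(\tilde x_j)-h(x_j)]+\tilde w_i-w_i ,
\end{equation}
with the right side evaluated at time $n_0+s-1$.
\end{lemma}

\begin{proof}
We show by induction that at time $n_0+s$ the states $x_i$ agree for $\dist(o,i)<M-s$ and the states $z_i$ agree for $\dist(o,i)\le M-s$. This holds at $s=0$. Assume it at $s-1$, and let $\dist(o,i)\le M-s$. All arguments of $\Phi_i$ and $\Psi_i$ in \eqref{ext} agree, so $u_i$ and the new $z_i$ agree. In $F_i$, only neighbours at distance $M-s+1$ can differ. There are none if $\dist(o,i)<M-s$. Otherwise they give \eqref{front}.
\end{proof}

Conversely, everything behind the front can be cancelled, and we need a bound on what is left. Suppose that $f$ and $h$ have Lipschitz constants $L_f$ and $L>0$. Then
\begin{equation}\label{K}
|F_i(x)-F_i(y)|\le\sum_jK_{ij}|x_j-y_j|,\qquad K=(L_f+\Delta DL)I+DLB .
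\end{equation}
The row sums of $K$ are at most $K_*=L_f+2\Delta DL$. The influence of the two outermost layers after $T$ steps is measured by the $T$th power of $K$:
\[
\theta_T=\sup_{G,\,i}\ \sum_{j:\,\dist(i,j)\ge T-1}(K^T)_{ij}.
\]

\begin{lemma}\label{lem:outer}
For each $\kappa'>\kappa$ there is $C$ such that $\theta_T\le CT(\kappa'DL)^T$ for all $T\ge1$.
\end{lemma}

\begin{proof}
Expand $(K^T)_{ij}$ over walks of $T$ steps from $i$, each step being a pause or a move along an edge. Each step changes the distance from $i$ by $1$, $0$ or $-1$. So a walk ending at distance at least $T-1$ has at most one step that does not increase the distance. It is either a geodesic, or two geodesics joined by one step. The possible joining steps have total weight at most $K_*$. Hence
\[
\theta_T\le(DL)^Tg_T+K_*(DL)^{T-1}\sum_{a=0}^{T-1}g_a\,g_{T-1-a},
\]
and \eqref{fek} completes the proof.
\end{proof}

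\subsection{Threshold for control of a steady state}

\begin{theorem}\label{thm:limit}
Let $f,h$ be $C^1$ near $c$, let $\varrho$ be the spectral radius of $h'(c)$, and put $\gamma=\kappa D\varrho$. For $0<\rho<1$, control of $c$ at rate $\rho$ on $\mathcal G$ is impossible if $\rho<\gamma$ and possible if $\rho>\gamma$. In particular, $c$ can be controlled at some rate if and only if $\kappa D\varrho<1$.
\end{theorem}

\begin{proof}
Suppose that \eqref{rate} holds. Given $M$, choose $G$ and $o$ with $g_M(o)=g_M$. Let $x(0)=c$, so that $x(n)=c$ for all $n$. Let $\tilde x_i(0)=c+\epsilon v$ at distance $M$ from $o$, and $\tilde x_i(0)=c$ elsewhere. By \eqref{rate}, $\tilde x$ stays within $O(\epsilon)$ of $c$. Applying \eqref{front} $M$ times gives
\[
\tilde x_o(M)-c=\epsilon\,g_M\,(Dh'(c))^Mv+o(\epsilon).
\]
No regularity of the external network is used here. Letting $\epsilon\to0$ and maximizing over unit vectors $v$, we get $\gamma^M\le g_M\|(Dh'(c))^M\|\le C\rho^M$ for all $M$. Thus $\rho\ge\gamma$.

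Now let $\rho>\gamma$. Adding the constant $c-f(c)$ to the control, we may assume $f(c)=c$. Choose $L>\varrho$ and $\kappa'>\kappa$ with $\kappa'DL<\rho$. Choose a norm on $\mathbb R^m$ in which $\|h'(c)\|<L$. Then \eqref{K} holds near $c$, and by Lemma~\ref{lem:outer} we can fix $T\ge2$ with $\theta_T\le\rho^T$.

The units relay their readings, so that $z_i(T-1)$ contains $x_j(0)$ for all $j$ with $\dist(i,j)\le T-2$. Let $\hat x^{(i)}$ equal $x(0)$ at these sites and $c$ elsewhere. Take $u(n)=0$ for $n<T-1$, and
\begin{equation}\label{kick}
u_i(T-1)=c-(F^T)_i(\hat x^{(i)}),
\end{equation}
where $F^T$ is the $T$th iterate. For $\|x(0)-c\|\le r$ with $r$ small and independent of $G$, the first $T$ iterates of $x(0)$ and $\hat x^{(i)}$ stay where \eqref{K} holds. Hence
\[
|x_i(T)-c|=|(F^T)_i(x(0))-(F^T)_i(\hat x^{(i)})|\le\theta_T\|x(0)-c\| .
\]
Repeating this every $T$ steps gives \eqref{rate}.
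\end{proof}

The threshold involves the on-site map only if that map enters the coupling. Theorem~\ref{thm:limit} also shows that Theorem~\ref{thm:mod}(a) is optimal in both threshold and rate. On those two families, no nonlinearity, memory or coupling among the external units can improve on \eqref{mod}.

\subsection{Control of coupled H\'enon maps}

For the H\'enon lattice of \cite{SA}, the site state is $(x,y)$, $f=(1+y-ax^2,\,bx)$ and $h=(1+y-ax^2,\,0)$. At a fixed point $(x^*,bx^*)$ we have $\varrho=2a|x^*|$. For $a=1.4$, $b=0.3$ and $x^*\approx0.631$, the threshold is $\kappa D\approx0.566$.

It is reached even if only $x$ is sensed and forced, as in \cite{SA}. Each unit obtains $y_i(n)=bx_i(n-1)$ from its previous reading, the first cycle being started one step late. Within a cycle, it applies the $x$-component of \eqref{kick}, with $T-1$ in place of $T$, at time $T-2$. Each unit $j$ also predicts $x_j(T-2)$ in the same way. It has this prediction at time $T-3$ and passes it to its neighbours.

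Unit $i$ now knows all arguments of $F_i$ at time $T-1$, namely $x_j\approx x^*$ and $y_j=bx_j(T-2)$. The errors are at most $C(\theta_{T-1}+\theta_{T-2})$ times the initial deviation. A second kick at time $T-1$ brings $x_i(T)$ to $x^*$ with this accuracy, and $y_i(T)=bx_i(T-1)$ is equally close to $bx^*$. Lemma~\ref{lem:outer} then gives every rate above $\gamma$.

\section{Control scheme for networks with unknown dynamics}

The schemes above are local and use information about $f$ and $h$. We now remove both restrictions. The target is any bounded pattern $c_i(n)$ that is periodic in $n$, and the error is
\[
E=\sup_i\ \limsup_{n\to\infty}|x_i(n)-c_i(n)| .
\]

\begin{theorem}\label{thm:free}
Fix $\mathcal G$, $D$, $L_f$ and $L>0$.
\begin{enumerate}
\item[(a)] Let $\kappa DL<1$. For each target there is an external network, designed without knowledge of $f$ or $h$, with the following property. For every $G\in\mathcal G$, all bounded maps $f,h$ with Lipschitz constants at most $L_f,L$, every initial state, and every noise with $|w_i(n)|\le\sigma$,
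\[
E\le C\sigma .
\]
The constant $C$ depends only on $\mathcal G$, $D$, $L_f$, $L$ and the period of the target. Without noise, every site converges to the target.
\item[(b)] Let $\kappa DL\ge1$ and $m=1$, and let the target be a constant $c$. Suppose that on $[c-r,c+r]$ the map $h$ is monotone with $|h(y)-h(x)|\ge L|y-x|$. Then no external networks achieve $E\le C\sigma$ for all $G\in\mathcal G$ and all small $\sigma$. This holds even if $f$ and $h$ are known and $x(0)=c$.
\end{enumerate}
\end{theorem}

\subsection{Design of the external network}

By Lemma~\ref{lem:outer}, we can choose a multiple $T\ge2$ of the period of the target with $\theta_T\le1/4$. Put $C_1=\sum_{s=0}^TK_*^s$. Cycle $l$ consists of the times $lT,\dots,(l+1)T-1$. In the first $T-1$ steps of the cycle, unit $i$ applies an input corrected by the error of the previous cycle:
\begin{equation}\label{ilc}
u_i(lT+s)=b_i^l(s),\qquad b_i^{l+1}(s)=b_i^l(s)+c_i(s+1)-x_i(lT+s+1),\qquad b_i^0(s)=0,
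\end{equation}
for $0\le s\le T-2$. For each cycle, unit $i$ keeps a record with three parts:
\begin{itemize}
\item $X^l$, the list of $x_j(lT)$ for $\dist(i,j)\le T-2$ and of all $b_j^l(s)$ for $\dist(i,j)\le T-1$;
\item $Y^l$, the list of $x_j(lT)$ for $\dist(i,j)\in\{T-1,T\}$;
\item $v^l=x_i((l+1)T)-u_i((l+1)T-1)$, the value the site would have reached without the last input.
\end{itemize}
Lists carry the maximum norm, and $Y^*$ is the list of the target values $c_j(0)$ on the sites of $Y^l$.

In the last step of cycle $l\ge1$, the unit selects an earlier cycle $l^*$ that minimizes
\begin{equation}\label{Q}
Q(l')=C_1|X^l-X^{l'}|+\tfrac14|Y^{l'}-Y^*|,\qquad 0\le l'<l,
\end{equation}
and applies
\begin{equation}\label{last}
u_i((l+1)T-1)=c_i(0)-v^{l^*}.
\end{equation}
In cycle $0$ this input is zero. The second term of \eqref{Q} compensates for the fact that $Y^l$ is not yet known to the unit.

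This scheme has the form \eqref{ext}. Indeed, by relaying, a reading $x_j(n)$ reaches $z_i$ at time $n+1+\dist(i,j)$. The inputs $b_j^l(s)$ are determined by readings at $j$ up to time $lT-1$. So $X^l$ is available at time $(l+1)T-1$. The records of all earlier cycles are complete by time $lT+1\le(l+1)T-1$.

\subsection{Analysis of global convergence}

\begin{proof}[Proof of Theorem~\ref{thm:free}(a)]
By \eqref{sys} and \eqref{ilc},
\begin{equation}\label{b}
b_i^{l+1}(s)=c_i(s+1)-F_i(x(lT+s))-w_i(lT+s).
\end{equation}
Also $v^l=F_i(x(n))+w_i(n)$ with $n=(l+1)T-1$. Since $F$ is bounded, all inputs and states are bounded uniformly in site and time.

Compare two cycles $l$ and $l'$ by iterating \eqref{K}. The difference of the initial states enters $v^l-v^{l'}$ through $K^T$. Its part on the two outer layers has total weight at most $\theta_T$, and the rest has weight at most $K_*^T$. The differences of the inputs enter through $K,\dots,K^{T-1}$, and so involve only sites within distance $T-1$. The differences of the noise enter through $I,K,\dots,K^{T-1}$. Therefore
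\begin{equation}\label{lip}
|v^l-v^{l'}|\le C_1|X^l-X^{l'}|+\tfrac14|Y^l-Y^{l'}|+2C_1\sigma .
\end{equation}

Define
\[
\chi_l=\min_{l'<l}\Big(C_1|X^l-X^{l'}|+\tfrac14|Y^l-Y^{l'}|\Big).
\]
For fixed $i$, the points $(X^l,Y^l)$ form a bounded sequence in a finite-dimensional space. Hence $\chi_l\to0$, since otherwise infinitely many of them would be separated by a fixed distance.

Evaluating $Q$ at the minimizer in $\chi_l$ gives $Q(l^*)\le\chi_l+\frac14|Y^l-Y^*|$. By \eqref{last}, $x_i((l+1)T)-c_i(0)=v^l-v^{l^*}$. So \eqref{lip} and the triangle inequality give
\begin{equation}\label{contr}
|x_i((l+1)T)-c_i(0)|\le Q(l^*)+\tfrac14|Y^l-Y^*|+2C_1\sigma
\le\chi_l+\tfrac12|Y^l-Y^*|+2C_1\sigma .
\end{equation}
Put $e_s=\sup_i\limsup_l|x_i(lT+s)-c_i(s)|$, which is finite. Each list $Y^l$ involves finitely many sites, so \eqref{contr} yields $e_0\le e_0/2+2C_1\sigma$. Thus $e_0\le4C_1\sigma$.

For the other phases, let $n=lT+s$ with $l\ge1$ and $0\le s\le T-2$. By \eqref{b},
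\[
x_i(n+1)-c_i(s+1)=F_i(x(n))-F_i(x(n-T))+w_i(n)-w_i(n-T).
\]
Hence $e_{s+1}\le2K_*e_s+2\sigma$, and $E=\max_se_s\le C\sigma$.
\end{proof}

If $\sigma=0$ and the target is an orbit of the uncontrolled network, then \eqref{sys} shows that $u_i(n)\to0$. The proof uses only \eqref{K} and the boundedness of $F$. It therefore also covers maps that differ from site to site, and it needs only an upper bound on $DL$.

The memory can be kept finite. Store a record only if its distance from every stored one, in the metric defining $\chi_l$, exceeds $\epsilon$. Then finitely many records are stored, eventually $\chi_l\le\epsilon$, and $E\le C(\sigma+\epsilon)$.

\subsection{Loss of control at and above the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:free}(b)]
We first show that for any external network, initial state, site $o$ and integer $M$, some noise bounded by $\sigma$ gives
\begin{equation}\label{noise}
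E\ge\min\Big\{r,\ \sigma\sum_{s=0}^M(DL)^sg_s(o)\Big\}.
\end{equation}
Let $\tau=1$ if $h$ increases on $[c-r,c+r]$, and $\tau=-1$ otherwise. Given the solution up to time $n_0-1$, consider two continuations. In $\tilde x$, the noise at time $n_0+s-1$, for $0\le s\le M$, equals $\tau^s\sigma$ at distance $M-s$ from $o$ and zero elsewhere. In $x$ it has the opposite sign. Both have the same $z(n_0)$, so Lemma~\ref{lem:front} applies.

Suppose that both stay in $[c-r,c+r]$ on the ball of radius $M$ about $o$ during the times $n_0,\dots,n_0+M$. We have $\delta_i(0)=2\sigma$ at distance $M$. By induction, the quantities $\tau^s\delta_i(s)$ at distance $M-s$ are positive and satisfy
\[
\tau^s\delta_i(s)\ge2\sigma+DL\sum_j\tau^{s-1}\delta_j(s-1),
\]
with the sum as in \eqref{front}. Hence $|\delta_o(M)|\ge2\sigma\sum_{s=0}^M(DL)^sg_s(o)$.

In either case, one of the two continuations has an error at least equal to the right side of \eqref{noise} somewhere in the ball during these times. Choose that one, and repeat in successive time windows. The ball is finite, so some site has such an error infinitely often. This proves \eqref{noise}.

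Now suppose that $E\le C\sigma$ for all $G$ and all small $\sigma$. Taking $C\sigma<r$, we get $\sum_s(DL)^sg_s(o)\le C$ for all $G$ and $o$. In particular, $(DL)^sg_s\le C$ for all $s$. Since $g_M(o)\le g_s(o)\,g_{M-s}$ for $0\le s\le M$, summing over $s$ gives
\[
(M+1)(DL)^Mg_M(o)\le C\sum_{s=0}^M(DL)^sg_s(o)\le C^2 .
\]
By \eqref{fek}, $(\kappa DL)^M\le C^2/(M+1)$ for all $M$. This forces $\kappa DL<1$.
\end{proof}

On a lattice of side $N$ with $dDL>1$, we may take $M=\lfloor N/2\rfloor$ in \eqref{noise}. Noise of size $r(dDL)^{-M}$ is then enough to produce an error $r$.

\subsection{Control of chaotic lattices and chimera states}

For the map \eqref{zig} we have $L=|\mu|=4$, so the local and global thresholds coincide. On $d$-dimensional lattices, its fixed point can be controlled uniformly in size exactly when $D<1/(4d)$. Below this value, control from every initial state is possible without a model.

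For the logistic map $3.6\,x(1-x)$, extended by zero outside $[0,1]$, we have $L=3.6$. At the value $D=0.1$ used in \cite{SA}, $\kappa DL$ is $0.36$ in one dimension and $0.72$ in two. Theorem~\ref{thm:free} thus gives convergence to any steady or periodic pattern from every initial state in both cases.

The optical lattice of \cite{Hagerstrom} supports chimera states. It has $f=h=\pi a(1-\cos x)$ and coupling $D/(2R)$ to the $R$ nearest sites on each side of a ring. Along a geodesic of length $n$, the steps fall short of the maximal displacement $nR$ by less than $R$ in total. So $g_n$ grows polynomially for fixed $R$, and $\kappa=1$. An external network with the same links therefore removes every chimera state whenever $\pi aD<2R$.

\section{Conclusion}

Control by an external network is limited by a single quantity, the growth of a perturbation along its front. This gives the exact thresholds $\kappa D\varrho=1$ for local control of a steady state and $\kappa DL=1$ for global control of bounded Lipschitz maps. For scalar maps on lattices and regular graphs, the damped units of Shekatkar and Ambika reach the first threshold once their parameters are modulated in time. A learning network reaches the second without any model of the maps.

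The results have some limitations. Near the threshold the period in Theorem~\ref{thm:mod} is long and the gains can be large, so the basin, though independent of size, may be small. Theorem~\ref{thm:free} gives no convergence rate and may need a large memory. Our uniform bounds assume bounded degrees, which excludes growing scale-free networks. Finally, the impossibility results rest on the structure \eqref{ext}. A controller that reads the present states of neighbouring sites can cancel the coupling directly and is not subject to them.

\begin{thebibliography}{99}
\bibitem{OGY} E. Ott, C. Grebogi, J.A. Yorke, Phys. Rev. Lett. 64 (1990) 1196.
\bibitem{Kaneko} K. Kaneko, Physica D 34 (1989) 1.
\bibitem{Hu} G. Hu, Z. Qu, Phys. Rev. Lett. 72 (1994) 68.
\bibitem{Grigoriev} R.O. Grigoriev, M.C. Cross, H.G. Schuster, Phys. Rev. Lett. 79 (1997) 2795.
\bibitem{Konishi} K. Konishi, H. Kokame, Physica D 127 (1999) 1.
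\bibitem{Egolf} D.A. Egolf, J.E.S. Socolar, Failure of linear control in noisy coupled map lattices, arXiv:chao-dyn/9712018.
\bibitem{Resmi} V. Resmi, G. Ambika, R.E. Amritkar, General mechanism for amplitude death in coupled systems, arXiv:1101.5340.
\bibitem{Sharma} P.R. Sharma, A. Sharma, M.D. Shrimali, A. Prasad, Phys. Rev. E 83 (2011) 067201.
\bibitem{Zou} W. Zou, D.V. Senthilkumar, M. Zhan, J. Kurths, Phys. Rep. 931 (2021) 1.
\bibitem{SA} S.M. Shekatkar, G. Ambika, Novel coupling scheme to control dynamics of coupled discrete systems, arXiv:1306.2153.
\bibitem{Bamieh} B. Bamieh, P.G. Voulgaris, Systems Control Lett. 54 (2005) 575.
\bibitem{SLS} J. Anderson, J.C. Doyle, S.H. Low, N. Matni, Annu. Rev. Control 47 (2019) 364.
\bibitem{Zhou} C. Zhou, J. Matias, Spatiotemporal response decay for near-optimal distributed LQR via system level synthesis, arXiv:2610.11699.
\bibitem{Xie} L.-L. Xie, L. Guo, IEEE Trans. Automat. Control 45 (2000) 2203.
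\bibitem{Li} B. Li, G. Shi, Feedback capacity over networks, arXiv:1701.03186.
\bibitem{KT} P.P. Khargonekar, A. Tannenbaum, IEEE Trans. Automat. Control 30 (1985) 1005.
\bibitem{KPT} P.P. Khargonekar, K. Poolla, A. Tannenbaum, IEEE Trans. Automat. Control 30 (1985) 1088.
\bibitem{Insperger} T. Insperger, IEEE Trans. Control Syst. Technol. 14 (2006) 974.
\bibitem{Golub} G.H. Golub, R.S. Varga, Numer. Math. 3 (1961) 147.
\bibitem{Deissler} R.J. Deissler, K. Kaneko, Phys. Lett. A 119 (1987) 397.
\bibitem{Arimoto} S. Arimoto, S. Kawamura, F. Miyazaki, J. Robotic Syst. 1 (1984) 123.
\bibitem{DSV} G. Davidoff, P. Sarnak, A. Valette, Elementary Number Theory, Group Theory and Ramanujan Graphs, Cambridge University Press, 2003.
\bibitem{Hagerstrom} A.M. Hagerstrom, T.E. Murphy, R. Roy, P. H\"ovel, I. Omelchenko, E. Sch\"oll, Nature Phys. 8 (2012) 658.
\end{thebibliography}

\end{document}
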